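\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}.\par\medskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}.}

\begin{document}
\title{\sl Coulomb ground states without a Kohn-Sham wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kohn-Sham method assumes that a ground state density of interacting
electrons is also the density of a ground state of independent electrons in
some local potential. We prove that this pure-state assumption is false for
the Coulomb repulsion in $\R^3$. For an explicit radial potential, we find a
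ground state whose density belongs to no non-interacting ground state. The
usual form of the assumption, with a Slater determinant, already fails for
point nuclei of integer charge. There are atomic ions, and molecules with a
non-degenerate ground state, for which even a mixture of any prescribed number
of determinants is not enough.
\end{abstract}

\sect{1 - Introduction}

Most computations of electronic structure rely on the method of Kohn and Sham
\cite{KS}. It replaces $N$ interacting electrons by $N$ independent ones,
placed in a local potential which is adjusted so that the two ground states
have the same density. The method is called exact in principle because such a
potential is assumed to exist. Whether it does is the non-interacting
$v$-representability problem, which was given a mathematical form by Lieb
\cite{Li}; see \cite{LLS} for a review. We refer to the assumption that the
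answer is positive, with a pure state on the non-interacting side, as
``Conjecture KS''.

\medskip
Positive results are known in other settings. If mixed states are allowed, the
potential exists on a lattice \cite{CCR}, and on the circle when it may be a
distribution \cite{Su}. For spinless fermions on an interval, Corso \cite{Co}
obtained a Kohn-Sham determinant. In the opposite direction, Levy \cite{Le}
and Lieb \cite{Li} showed that an average of degenerate ground state densities
need not be a ground state density. Lieb also found a non-interacting ground
state whose density is that of no determinant of the same energy. These
examples do not compare an interacting system with a non-interacting one, but
we use their main idea: in a degenerate level, the density retains much of the
one-body density matrix.

\medskip
There are good numerical reasons to doubt Conjecture KS. Inversions of
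accurate densities have produced fractional occupation numbers, or violations
of the Aufbau principle, for C$_2$ and CH$_2$ \cite{SGB} and for
beryllium-like ions \cite{Mo,TEG}. Ullrich and Kohn \cite{UK} argued on a
lattice that this is not exceptional. We know of no published proof that the
assumption fails for Coulomb electrons in $\R^3$.

\medskip
Here we give such a proof. For determinants, our examples are atoms and
molecules, and the failure is arbitrarily large: some $N$-electron ions
require of the order of $N^{1/3}$ determinants at least. In these examples a
superposition of many determinants is not excluded. Ruling out {\sl every}
wave function is more delicate, since the obstruction is invisible at leading
order. We do it for electrons confined near a sphere, by showing that the
first-order Kohn-Sham potential would violate the Aufbau principle.

All our examples are perturbations of a degenerate non-interacting system, as
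in the $1/Z$ expansion of Layzer \cite{La}, which was made rigorous for small
atoms by Friesecke and Goddard \cite{FG}. The atoms and molecules are
therefore highly charged, and our thresholds are not explicit. We prove
nothing about neutral systems, nor against the version of the theory in which
arbitrary mixed states are admitted.

\medskip
The results (Theorems \ref{tmol}, \ref{tatom} and \ref{tpure}) are stated in
\S 2, where they are reduced to three propositions. These are proved in \S 3,
\S 4 and \S 5.

\sect{2 - Notations and main results}

We use atomic units. A real potential $v$ is {\sl admissible} if
$v_+\in L^1_{\rm loc}$ and $v_-\in L^{3/2}+L^\infty$. On
$\bigwedge^NL^2(\R^3,\C^2)$ we consider the form sum
$$
H_\lambda(v)=\sum_{i=1}^N\Big(-\frac12\Delta_i+v(x_i)\Big)+\lambda W,
\qquad W=\sum_{i<j}\frac1{|x_i-x_j|}.
$$
The physical coupling is $\lambda=1$. A dilation transforms
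\begin{equation}\label{scale}
H_1\big(Z^2v(Z\,\cdot)\big)\quad\hbox{into}\quad Z^2H_{1/Z}(v).
\end{equation}
A {\sl ground state} is a normalized eigenvector at the bottom of the
spectrum. We write $D(f,g)=\iint f(x)g(y)|x-y|^{-1}dx\,dy$. The letters $c,C$
denote positive constants.

If $S$ is a pure or mixed state, let $\Gamma_S$ be the real part of the trace
over spin of its one-body density matrix. This is a real symmetric operator
with $0\le\Gamma_S\le2$. The density and the kinetic energy are
$\rho_S(x)=\Gamma_S(x,x)$ and $T(S)=\frac12\tr(-\Delta\Gamma_S)$. More
generally, $\rho_B$ is the diagonal of the kernel of $B$. A Slater determinant
may be built from arbitrary complex spinors. It is {\sl collinear} if they can
be chosen with spin up or down. Counting real components, we see that for a
determinant of $k$ spinors
\begin{equation}\label{rank}
\operatorname{rank}\Gamma\le4k,\qquad\hbox{and }\
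\operatorname{rank}\Gamma\le2k\ \hbox{ in the collinear case.}
\end{equation}

\medskip\noindent{\bf Conjecture KS.} {\it Let $\Psi$ be a ground state of
$H_1(v)$.

Weak form: for some admissible $v_s$, the operator $H_0(v_s)$ has a ground
state $\Phi$ with $\rho_\Phi=\rho_\Psi$.

Strong form: in addition, $\Phi$ can be taken to be a Slater determinant.}

\medskip
Two states with the same density have the same potential energy. Hence, if $S$
is a mixture of ground states of $H_0(v_s)$,
\begin{equation}\label{kin}
\rho_S=\rho_\Psi\quad\Longrightarrow\quad T(S)\le T(\Psi).
\end{equation}
Let $T_q(\rho)$ be the infimum of $T$ over the mixtures of at most $q$
determinants with density $\rho$, and $T_{\rm col}(\rho)$ its infimum over the
collinear determinants with density $\rho$. By (\ref{kin}), the inequality
$T_1(\rho_\Psi)>T(\Psi)$ contradicts the strong form.

\medskip
We need some facts on spherical harmonics. The sphere carries its uniform
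probability measure. Let $\Y_l$ be the space of real harmonics of degree $l$,
with orthonormal basis $(Y_{lm})$ and projector $\Pi_l$. By the addition
theorem, for $g\in\Y_K$,
\begin{equation}\label{gaunt}
\sum_mY_{jm}\,\Pi_{j'}(gY_{jm})=(2j+1)(2j'+1)\,t(j,K,j')\,g ,
\end{equation}
where $t(j,K,j')$ is the mean over $[-1,1]$ of the product of the three
Legendre polynomials. It vanishes unless $j+K+j'=2s$ is even and the triangle
inequalities hold. In that case Adams' classical formula gives
\begin{equation}\label{adams}
t(j,K,j')=\frac{A_{s-j}A_{s-K}A_{s-j'}}{(2s+1)A_s},\qquad
A_k=4^{-k}\binom{2k}{k}.
\end{equation}
The sequence $A_k$ decreases, and $(4k)^{-1}\le A_k^2\le(k+1)^{-1}$ for
$k\ge1$.

\begin{lemma}\label{sphere}
Let $l\ge1$. Every real symmetric operator $B$ on $\Y_l$ equals $\Pi_lg\Pi_l$
for a function $g$ with $\|g\|_2\le2\|B\|_\HS$ and
$\|g\|_\infty\le(2l+1)\|g\|_2$. Consequently, $B$ is determined by the
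function $\sum B_{mm'}Y_{lm}Y_{lm'}$.
\end{lemma}

\noindent{\bf Proof}. For $g\in\Y_{2k}$ with $0\le k\le l$, formulas
(\ref{gaunt}) and (\ref{adams}) give
\begin{equation}\label{hs}
\|\Pi_lg\Pi_l\|_\HS^2
=\frac{(2l+1)^2A_k^2A_{l-k}}{(2l+2k+1)A_{l+k}}\,\|g\|_2^2\ge\frac14\|g\|_2^2.
\end{equation}
The images of the different $\Y_{2k}$ are orthogonal by Schur's lemma. Their
dimensions add up to $(l+1)(2l+1)$, the dimension of the space of symmetric
operators. The bound on $\|g\|_\infty$ holds for every polynomial of degree at
most $2l$, by the addition theorem. The last assertion follows by duality.
$\Box$

\medskip
We now describe the weak coupling limit. Let $V=-\sum_jz_j|x-a_j|^{-1}$ with
$z_j>0$, and $h=-\Delta/2+V$. Let $e<0$ be an eigenvalue of $h$, with real
eigenspace $M$, and let $P_<$ be the projector on the lower eigenspaces. Take
$N=2\tr P_<+k$ with $0<k<2\dim M$. The ground space of $H_0(V)$ is obtained by
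filling the lower levels, and we identify it with
$\bigwedge^k(M\otimes\C^2)$. For a state in this space, $\Gamma$ and $\rho$
will refer to the $k$ outer electrons only.

Let $U$ be a linear combination of the functions $|x-a_j|^{-1}$. Up to a
constant, the compression of $\sum_iU(x_i)+W$ to the ground space is the
compression $F_U$ of
$$
\sum_{i=1}^k(U+J-X)_i+W .
$$
Here $J=2\rho_{P_<}*|x|^{-1}$, and $X\ge0$ has kernel $P_<(x,y)/|x-y|$.
Suppose that $\lambda_i\to0^+$ and $U_i\to U$. By degenerate perturbation
theory \cite{Ka}, the ground spaces of $H_{\lambda_i}(V+\lambda_iU_i)$
converge in $H^1$, along a subsequence, to a subspace of the lowest eigenspace
of $F_U$. If that eigenspace has dimension one, so do the ground spaces for
large $i$.

\begin{proposition}\label{limit}
Let $\Psi_i$ be ground states of $H_{\lambda_i}(V+\lambda_iU_i)$ converging to
$\psi$. If $T_q(\rho_{\Psi_i})\le T(\Psi_i)+o(1)$, then $\rho_\psi$ is the
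density of a mixture of at most $q$ determinants in
$\bigwedge^k(M\otimes\C^2)$. The same holds with $T_{\rm col}$ and one
collinear determinant.
\end{proposition}

\noindent{\bf Proof}. Choose mixtures $S_i$ of $q$ determinants, with density
$\rho_{\Psi_i}$ and $T(S_i)\le T(\Psi_i)+o(1)$. Then
$$
\tr\big(H_0(V)S_i\big)\le\langle\Psi_i,H_0(V)\Psi_i\rangle+o(1)
\longrightarrow\min\sigma(H_0(V)).
$$
This minimum is an isolated eigenvalue of finite multiplicity. So, along a
subsequence, the weights converge, and each determinant with positive limiting
weight converges to a ground state of $H_0(V)$. A state is a determinant
exactly when its one-body density matrix is a projector, and it is collinear
when this projector commutes with $\sigma_3$. Both conditions pass to the
limit, and the densities converge in $L^1$. $\Box$

\medskip
The {\bf first situation} that we study has two electrons, or two holes, in
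the level $M$. Then (\ref{rank}) is a strong restriction if $M$ is large.
Molecules give enough freedom to take advantage of this.

\begin{proposition}\label{pmol}
One can choose $z_j$, $a_j$ and $e$ so that $\dim M$ is as large as we wish,
and the compressions of the functions $|x-a_j|^{-1}$ span the space of real
symmetric operators on $M$.
\end{proposition}

The proof is given in \S 3. It leads to our first theorem.

\begin{theorem}\label{tmol}
For every $q\ge1$, there is a molecule with point nuclei of integer charges
whose ground state $\Psi$ is non-degenerate and satisfies
$T_q(\rho_\Psi)>T(\Psi)$.
\end{theorem}

\noindent{\bf Proof}. Apply Proposition \ref{pmol} with $\dim M>8q$, and take
$k=2$. By duality, a real symmetric operator on $M$ is determined by its
density. Fix a unit vector $s\in M$, and choose $U_0=-\sum_jb_j|x-a_j|^{-1}$
whose compression is the projector on $s^\perp$. For $\tau>0$ and $Z$ large,
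put the charges $\lfloor Zz_j+\tau b_j\rfloor$ at the points $a_j/Z$. By
(\ref{scale}), this molecule corresponds to
$H_{1/Z}\big(V+Z^{-1}(\tau U_0+U')\big)$, where the rounding error $U'$ stays
in a compact set independent of $\tau$ and $Z$.

We have $F_{\tau U_0+U'}=\tau\mathcal N+F_{U'}$, where $\mathcal N$ counts the
electrons in $s^\perp$. For large $\tau$, uniformly in $U'$, the lowest
eigenvalue of this operator is simple. Its eigenvector $\psi$ is a singlet,
whose spatial part is a real symmetric matrix $B$. In the decomposition
$M=\R s\oplus s^\perp$, expansion in $1/\tau$ gives
$$
B=\begin{pmatrix}1+O(\tau^{-1})&O(\tau^{-1})\\
O(\tau^{-1})&-(2\tau)^{-1}G+O(\tau^{-2})\end{pmatrix},
\qquad G(u,u')=D(su,su').
$$
The form $G$ is positive definite, since $su\ne0$ for $u\ne0$. The Schur
complement shows that $B$ is invertible when $\tau$ is large, and we fix such
a $\tau$. Then $\Gamma_\psi=2B^2$ has rank $\dim M>8q$. By (\ref{rank}),
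$\rho_\psi$ is not the density of a mixture of $q$ determinants in
$\bigwedge^2(M\otimes\C^2)$. Proposition \ref{limit} gives the result for
large $Z$. $\Box$

\medskip
For atoms, $V=-1/|x|$ and $U=0$, and $M$ is the hydrogenic shell of principal
quantum number $n$. There is nothing left to adjust. Moreover, for $n\ge3$ the
density no longer determines $\Gamma$. The following substitute is proved in
\S 4.

\begin{proposition}\label{patom}
{\rm (i)} If $n=3$ and $k=2$, the lowest eigenvalue of $F_0$ is simple. The
density of its eigenvector is not that of a collinear determinant in
$\bigwedge^2(M\otimes\C^2)$.

{\rm (ii)} There is $c>0$ with the following property, for $n$ large and
$k=2n^2-2$. Every nonzero rotation invariant subspace of the lowest eigenspace
of $F_0$ contains a state whose density is not that of a mixture of at most
$cn$ determinants in $\bigwedge^k(M\otimes\C^2)$.
\end{proposition}

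The ground spaces of an atom are rotation invariant, and so are their limits.
Propositions \ref{limit} and \ref{patom} therefore give our second theorem.

\begin{theorem}\label{tatom}
{\rm (i)} Let $N=12$. For all large $Z$, the ground state $\Psi$ of
$H_1(-Z/|x|)$ is non-degenerate and $T_{\rm col}(\rho_\Psi)>T(\Psi)$.

{\rm (ii)} Let $N=\frac13n(n+1)(2n+1)-2$ with $n$ large. For all
$Z\ge Z_0(n)$, the operator $H_1(-Z/|x|)$ has a ground state $\Psi$ such that
$T_q(\rho_\Psi)>T(\Psi)$ for $q=\lfloor cn\rfloor$.
\end{theorem}

\begin{corollary}
The strong form of Conjecture KS is false, for atoms and for non-degenerate
molecular ground states. In Theorems \ref{tmol} and \ref{tatom}(ii), if a
mixture of ground states of some $H_0(v_s)$ has density $\rho_\Psi$, then the
Fermi level of $-\Delta/2+v_s$ has multiplicity greater than $q/2$.
\end{corollary}

\noindent{\bf Proof}. The first assertion follows from (\ref{kin}). If the
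Fermi level has finite multiplicity $d$, its $2d$ occupation numbers lie in
$[0,1]$ and have an integer sum. By Carath\'eodory's theorem, they form a
convex combination of at most $2d$ vectors of zeros and ones with the same
sum. Hence $T_{2d}(\rho_\Psi)\le T(\Psi)$, and $2d>q$. $\Box$

\medskip
This method cannot reach the weak form, because the limit $\psi$ is itself a
non-interacting ground state. In the {\bf second situation} there is a single
hole, and we go one order further in $\lambda$.

\begin{proposition}\label{ppure}
Let $V=\frac12\omega^2(|x|-1)^2$ and $N=2(l+1)^2-1$. Take $l$ large, then
$\omega$ large, then $\lambda>0$ small. Then $H_\lambda(V)$ has a ground state
whose density is not that of a ground state of $H_0(v_s)$, for any admissible
$v_s$.
\end{proposition}

This is the subject of \S 5. With (\ref{scale}), it gives our last theorem.

\begin{theorem}\label{tpure}
The weak form of Conjecture KS is false. For every large $l$, it fails for
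$2(l+1)^2-1$ electrons in a potential $v(x)=a(|x|-b)^2$ with suitable $a,b>0$.
\end{theorem}

The interacting ground state in this theorem is a pure state in a degenerate
level.

\sect{3 - Construction of degenerate molecular levels}

\noindent{\bf Proof of Proposition \ref{pmol}}.

\hd{Step 1} We begin with a smeared nucleus. Fix an odd integer $l\ge3$. Let
$\mu$ be a smooth radial probability density, positive in the open unit ball
and zero outside, and set $\mu_t=t^{-3}\mu(\cdot/t)$. Let $e_{i,j}(t)$ be the
$i$-th eigenvalue of $-\Delta/2-\mu_t*|x|^{-1}$ with angular momentum $j$. It
is negative and continuous in $t$.

As $t\to0$ it tends to $-1/(2(i+j)^2)$, so $e_{l,0}<e_{1,l}$ for small $t$. As
$t\to\infty$, the harmonic approximation at the origin gives
$$
e_{i,j}(t)=-c_1t^{-1}+c_2t^{-3/2}\big(2i+j-\tfrac12+o(1)\big),
$$
so $e_{l,0}>e_{1,l}$ for large $t$. We fix $t$ such that
$e_{l,0}=e_{1,l}=:e$, and write $\mathcal B=\{|x|<t\}$.

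Finitely many other angular momenta may have the eigenvalue $e$. The squares
of all the radial eigenfunctions with eigenvalue $e$ vanish to different
orders at the origin. They are thus linearly independent on $\mathcal B$, and
these eigenvalues can be moved independently by small radial perturbations
$w\in C_c^\infty(\mathcal B)$ of the potential. We keep our two eigenvalues at
$e$ and move the others. This adds $\Delta w/4\pi$ to the nuclear density,
which remains positive in $\mathcal B$. Call the new density $\tilde\mu$.

The eigenspace is now $M=\R R_0\oplus R_l\Y_l$, with $R_0$ and $R_l$ radial.
The density of a symmetric operator on $M$ has the form
$$
aR_0^2+R_0R_lY+R_l^2\sum B_{mm'}Y_{lm}Y_{lm'},\qquad Y\in\Y_l .
$$
Suppose that it vanishes on $\mathcal B$. The value at the origin gives $a=0$,
parity gives $Y=0$, and Lemma \ref{sphere} gives $B=0$. By duality, there are
$w_1,\dots,w_p\in C_c^\infty(\mathcal B)$ whose compressions form a basis of
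the symmetric operators on $M$.

\hd{Step 2} For small $b\in\R^p$, the density
$\tilde\mu+\sum_ib_i\Delta w_i/4\pi$ is positive in $\mathcal B$. Divide
$\R^3$ into cubes of side $\varepsilon$, and move the charge of each cube to
its center. Let $h(\varepsilon,b)$ be the resulting operator, the value
$\varepsilon=0$ meaning that nothing is moved. Since
$$
\big\|\,|\cdot-y|^{-1}-|\cdot-y'|^{-1}\big\|_{L^2}=C|y-y'|^{1/2},
$$
the potentials and their derivatives in $b$ converge in $L^2$ as
$\varepsilon\to0$.

The $2l+2$ eigenvalues near $e$ are then those of a symmetric operator
$A(\varepsilon,b)$ on $M$, and $A(\varepsilon,\cdot)\to A(0,\cdot)$ in $C^1$
\cite{Ka}. We have $A(0,0)=e$, and $\partial_bA(0,0)$ is invertible by Step 1.
For small $\varepsilon$, the inverse function theorem gives
$b(\varepsilon)\to0$ with $A(\varepsilon,b(\varepsilon))=e$.

Thus $h(\varepsilon,b(\varepsilon))$ has an eigenspace of dimension $2l+2$,
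close to $M$. The compressions to it of the discretized $w_i$ still form a
basis. They are combinations of the Coulomb potentials of the point nuclei, as
required. $\Box$

\sect{4 - The limit problem for atoms}

The orbitals of the shell are $R_jY_{jm}$ with $0\le j\le n-1$. We write
$R_j=y_j(r)/(\sqrt{4\pi}\,r)$, so that $\int_0^\infty y_j^2=1$. The functions
$R_j^2$ are linearly independent, since they vanish to different orders at the
origin. Taking spherical averages, we conclude that
\begin{equation}\label{traces}
\hbox{\sl the density determines the trace of $\Gamma$ on each subshell
$R_j\Y_j$.}
\end{equation}
We recall the hydrogenic moments
\begin{equation}\label{mom}
\int ry_j^2=\frac{3n^2-j(j+1)}2,\qquad\int r^2y_j^2\le3n^4 .
\end{equation}

\hd{Proof of Proposition \ref{patom}(i)}

\hd{Step 1} On the subshell $j$, the compressions of $J$ and $X$ are numbers
$J_j$ and $X_j$. All the integrals below are integrals of polynomials times
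exponentials. They are rational, and decimals are rounded values. Up to
normalization, $y_0$, $y_1$, $y_2$ are $e^{-r/3}$ times $r(27-18r+2r^2)$,
$r^2(6-r)$ and $r^3$. The potential of the ten inner electrons is
$$
J(r)=\frac{10}r-\frac{2(1+r)}re^{-2r}-\Big(\frac8r+6+2r+\frac{r^2}2\Big)e^{-r},
$$
which gives $J_0=0.88774$, $J_1=0.96134$ and $J_2=1.06719$. In terms of the
Slater integrals
$$
G^K_{ab}=\iint(y_ay_b)(r)\,(y_ay_b)(r')\,
\frac{\min(r,r')^K}{\max(r,r')^{K+1}}\,dr\,dr',
$$
we have
\begin{align*}
X_1&=\tfrac13G^1_{1s3p}+\tfrac13G^1_{2s3p}+G^0_{2p3p}+\tfrac25G^2_{2p3p},\\
X_2&=\tfrac15G^2_{1s3d}+\tfrac15G^2_{2s3d}+\tfrac25G^1_{2p3d}
+\tfrac9{35}G^3_{2p3d}.
\end{align*}
In order, the integrals in the first line are $0.01360$, $0.00849$, $0.00991$,
$0.01132$. Those in the second are $0.00124$, $0.03652$, $0.03737$, $0.02180$.
So $X_1<0.022$ and $X_2<0.029$. As $X_0\ge0$, the numbers
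$\epsilon_j=J_j-X_j$ satisfy
\begin{equation}\label{gap}
\epsilon_1-\epsilon_0>0.05,\qquad\epsilon_2-\epsilon_0>0.05 .
\end{equation}

\hd{Step 2} Let $S_j$ be the singlet with spatial part
$(2j+1)^{-1/2}\sum_mR_jY_{jm}\otimes R_jY_{jm}$, and let
$f_{jj'}=\langle S_j,F_0S_{j'}\rangle$. We have
$\langle S_j,WS_{j'}\rangle=\sqrt{(2j+1)(2j'+1)}\,\sum_Kt(j,K,j')G^K_{jj'}$,
hence
$$
f_{00}=2\epsilon_0+\frac{17}{256},\quad f_{01}=\frac{65}{1536\sqrt3},\quad
f_{02}=\frac{35}{1536\sqrt5},\quad f_{12}=\frac{61\sqrt{15}}{9216}.
$$
By Jensen's inequality and (\ref{mom}), every two-electron state of the shell
satisfies $\langle W\rangle\ge\langle|x_1|+|x_2|\rangle^{-1}\ge1/27$. So on
$S_0^\perp$ we have $F_0\ge2\epsilon_0+0.05+1/27>f_{00}$. The lowest
eigenvalue $E\le f_{00}$ is therefore simple. Its eigenvector is invariant
under rotations of space and of spin, so it has the form
$\psi=\sum_jc_jS_j$.

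Suppose that $c_2=0$. Then $f_{02}c_0+f_{12}c_1=0$ and
$f_{01}c_0+(f_{11}-E)c_1=0$, so that
$$
f_{11}-E=\frac{f_{01}f_{12}}{f_{02}}=\frac{3965}{64512}<0.062 .
$$
But (\ref{gap}) gives $f_{11}-E\ge0.1+1/27-17/256>0.07$. Hence $c_2\ne0$, and
the $3d$ block of $\Gamma_\psi$ has rank 5.

\hd{Step 3} The density determines this block. By Lemma \ref{sphere}, it is
enough to recover the components of degrees 0, 2 and 4 of its angular density.
Degree 0 is given by (\ref{traces}). No other block contributes to degree 4.
In degree 2, the radial factors which occur are $R_1^2$, $R_0R_2$ and $R_2^2$.
They are linearly independent, because $(6-r)^2$, $27-18r+2r^2$ and $r^2$ are.

So every state of $\bigwedge^2(M\otimes\C^2)$ with density $\rho_\psi$ has
$\operatorname{rank}\Gamma\ge5$, and (\ref{rank}) concludes the proof. $\Box$

\hd{Proof of Proposition \ref{patom}(ii)} Put $l=n-1$. The particle-hole
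transformation identifies the ground space with $\bigwedge^2(M\otimes\C^2)$.
It preserves determinants and changes $\Gamma$ into $2-\Gamma$. In this proof,
$\Gamma$ is the matrix of the two holes. Up to a constant, $F_0$ becomes the
compression of $-\sum_{i=1}^2(J-X)_i+W$, where $J$ and $X$ are now built from
the projector $P$ on the first $n$ shells. Again $\epsilon_j=J_j-X_j$.
Constants do not depend on $n$.

\hd{Step 1} {\sl We have $\epsilon_l-\epsilon_j\ge c$ for all $j<l$.}

The sign of $J_j-J_{j-1}$ is an instance of the level ordering of Grosse and
Martin \cite{GM}, but we need its size. For $1\le j\le l$, set $w=j/r-1/j$ and
$a=(j^{-2}-n^{-2})^{1/2}$. The ladder relations of the hydrogen atom are
$$
y_j'=ay_{j-1}-wy_j,\qquad y_{j-1}'=wy_{j-1}-ay_j .
$$
With $E_j=y_{j-1}^2+y_j^2-2wa^{-1}y_jy_{j-1}$, they give
$$
(y_jy_{j-1})'=a(y_{j-1}^2-y_j^2),\qquad E_j'=\frac{2j}{ar^2}\,y_jy_{j-1}.
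$$
The function $E_j$ vanishes at $0$ and at infinity, and is nonnegative at its
critical points. So $E_j\ge0$. An integration by parts gives
$$
\int_0^\infty\frac{y_j^2-y_{j-1}^2}{\max(r,s)}\,dr=\frac{E_j(s)}{2j},
$$
and Newton's theorem then yields
\begin{equation}\label{order}
J_j-J_{j-1}=\frac1j\int_{\R^3}E_j(|x|)\rho_P(x)\,dx\ge0 .
\end{equation}

Now take $j=l$, for which $y_l$ is proportional to $r^ne^{-r/n}$. If
$|r-n^2|\le n^{3/2}/2$ and $n$ is large, then $|w|\le a/2$. On this interval,
Stirling's formula gives $E_l\ge y_l^2/2\ge cn^{-3/2}$.

By (\ref{mom}), each shell of index between $0.99n$ and $n$ has mean radius at
least $1.2n^2$ and mean square radius at most $3n^4$. A fixed fraction of its
charge thus lies in $1.1n^2\le r\le100n^2$. The density of a full hydrogenic
shell is radially decreasing, by the identity
$\frac d{dr}\sum_j(2j+1)R_j^2=-2R_0^2$ of \cite{HL}. It follows that
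$\rho_P\ge cn^{-3}$ for $r\le1.1n^2$. Since the region
$|r-n^2|\le n^{3/2}/2$ has volume of order $n^{11/2}$, (\ref{order}) gives
$J_l-J_{l-1}\ge c$.

It remains to bound $X_l$, since $X_j\ge0$. We have
$\|R_l^2\|_\infty\le Cn^{-11/2}$ and $\|P\|_\HS^2\le n^3$. Averaging over the
subshell and using the Cauchy-Schwarz inequality,
$$
X_l\le\|P\|_\HS\Big(\iint\frac{R_l^2(x)R_l^2(y)}{|x-y|^2}\Big)^{1/2}
\le Cn^{3/2}\|R_l^2\|_\infty^{1/3}\le Cn^{-1/3}.
$$

\hd{Step 2} {\sl Choice of the state.} On $M$ we have
$\|\nabla u\|=\|u\|/n$. By Hardy's inequality, the compression of $W$ has norm
at most $2/n$. With Step 1, the eigenvalue equation shows that a normalized
lowest eigenvector $\psi$ lies within $C/n$ of
$\bigwedge^2(R_l\Y_l\otimes\C^2)$. Let the index 1 refer to $R_l\Y_l$, and the
index 2 to its complement in $M$. Then
\begin{equation}\label{out}
\tr(\Gamma_\psi)_{22}\le Cn^{-2}.
\end{equation}

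Let $\sigma$ be the one-particle marginal, of trace one, of the uniform
mixture on our invariant subspace. It commutes with rotations. So its
eigenvalues are at most $1/(2l+1)$ on the top subshell, and at most $Cn^{-2}$
elsewhere. Take $\psi$ uniformly distributed on the unit sphere of the
subspace, whose dimension we call $d$. The average of
$|\psi\rangle\langle\psi|^{\otimes2}$ is $(1+{\rm flip})/(d(d+1))$. Hence the
marginal $\sigma_\psi$ of $\psi$ satisfies
$\mathbb E\tr\sigma_\psi^2\le2\tr\sigma^2\le C/n$. We can therefore fix $\psi$
with $\|\Gamma_\psi\|_\HS\le Cn^{-1/2}$.

\hd{Step 3} Let $\Gamma'$ be the hole matrix of a mixture of $q$ determinants
with density $\rho_\psi$, and put $B=\Gamma'-\Gamma_\psi$. By (\ref{traces}),
$\Gamma'$ also satisfies (\ref{out}). Both matrices are nonnegative with trace
2, so $\|B_{12}\|_\HS\le C/n$ and $\tr|B_{22}|\le Cn^{-2}$.

Let $g$ be the angular function given by Lemma \ref{sphere} for $B_{11}$.
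Since $\rho_B=0$, we have $\tr(gB)=0$. Multiplication by $g$, restricted to
the top subshell, has Hilbert-Schmidt norm $\sqrt{2l+1}\,\|g\|_2$. Thus
$$
\|B_{11}\|_\HS^2\le2\sqrt{2l+1}\,\|g\|_2\|B_{12}\|_\HS+\|g\|_\infty\tr|B_{22}|
\le Cn^{-1/2}\|B_{11}\|_\HS .
$$
So $\|\Gamma'_{11}\|_\HS^2\le C/n$, while $\tr\Gamma'_{11}\ge1$. The rank of
$\Gamma'$ is then at least $n/C$. By (\ref{rank}), it is at most $8q$. $\Box$

\sect{5 - Perturbation from a shell with one hole}

The idea is the following. A hole attracts the electrons. To reproduce the
resulting polarization, the Kohn-Sham potential must be lower where the hole
is. The Aufbau principle, on the contrary, puts the hole in the highest
orbitals. The conflict could be avoided by spreading the hole over more
orbitals. But by (\ref{rank}) a pure state can use only four real ones, and we
start from a state which already uses four.

\hd{Proof of Proposition \ref{ppure}} The constants $c,C$ are independent of
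$l$ and $\omega$.

\hd{Step 0} Let $h=-\Delta/2+V$, with real form domain $Q$. Let $e_j$ be its
lowest eigenvalue with angular momentum $j$, and $R_j=y_j/(\sqrt{4\pi}\,r)$
the positive radial eigenfunction. For fixed $j,k$, the harmonic approximation
at $r=1$ gives, as $\omega\to\infty$,
\begin{equation}\label{thin}
\begin{gathered}
e_j-e_0\to\frac{j(j+1)}2,\qquad y_j^2\,dr\to\delta_1,\\
\int\frac{y_j^2}{r^2}\to1,\qquad
\Big\|\Big(1+\frac1r\Big)(y_j-y_k)\Big\|_2\to0 .
\end{gathered}
\end{equation}
All the radially excited levels, measured from $e_0$, tend to infinity. So for
large $\omega$ the lowest levels are $e_0<\dots<e_l<e_{l+1}$, and the last two
gaps are at least $l/2$.

Let $P$ be the projector on the levels up to $e_l$, and $M=R_l\Y_l$. A ground
state of $H_0(V)$ is the determinant obtained by removing one spinor
$\psi\in M\otimes\C^2$ from the filled levels. Its matrix is $2P-\gamma$,
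where $\gamma=\Gamma_\psi$ has trace 1 and rank at most 4. The ground space is
irreducible under rotations of space and of spin. Hence it does not split, and
each such determinant $\Psi_0$ extends analytically to ground states
$\Psi_\lambda$ of $H_\lambda(V)$, its normalized spectral projections.

\hd{Step 1} {\sl Choice of the hole.} Let $Y_l^m$ be the usual complex
harmonics, and $\varrho_m=|Y_l^m|^2$. On the sphere, put
$$
d(f,g)=\sum_{K\ge1}\frac{\langle\Pi_Kf,\Pi_Kg\rangle}{2K+1}.
$$

First, there is $c_0>0$ such that, for large $l$, every convex combination
$\varrho$ of two of the $\varrho_m$ satisfies $d(\varrho,\varrho)\ge c_0$.
Otherwise, along a sequence, all the moments of $x_3$ under $\varrho$ would
tend to those of the uniform measure. The even ones are
$A_k\int_0^1(1-\xi^2)^kd\xi$. Now multiplication by $x_3$ couples $Y_{j-1}^m$
and $Y_j^m$ with the coefficient $((j^2-m^2)/(4j^2-1))^{1/2}$. So
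$\int x_3^{2k}\varrho_m\to A_k(1-\xi^2)^k$ when $m/l\to\xi$. A measure on
$[0,1]$ carried by two points would then have the same moments as a measure
without atoms, which is impossible.

Next, (\ref{hs}) applied to the zonal harmonics gives the known bound
\cite{SZ}
$$
\sum_m\|\varrho_m\|_2^2
=\sum_{k=0}^l\frac{(2l+1)^2A_k^2A_{l-k}}{(2l+2k+1)A_{l+k}}\le Cl\log l .
$$
Let $I$ be the set of $m\ne0$ with $\|\varrho_m\|_2^2\le l^{1/8}$. It misses
at most $Cl^{7/8}\log l$ indices. Since $\sum_m(\varrho_m-1)=0$, the
Cauchy-Schwarz inequality shows that the average of $\varrho_m-1$ over $I$
tends to zero in $L^2$. So the average of $d(\varrho_m,\varrho_{m'})$ over
$I\times I$ tends to zero, and the terms with $|m|=|m'|$ are nonnegative. For
large $l$, we can thus fix $0<m<m'$ in $I$ with
$d(\varrho_m,\varrho_{m'})<c_0$.

For $0<\theta<1$, take
$$
\psi=R_l\big(\sqrt\theta\,Y_l^m,\ \sqrt{1-\theta}\,Y_l^{m'}\big),\qquad
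\varrho=\theta\varrho_m+(1-\theta)\varrho_{m'} .
$$
Then $\gamma$ has rank exactly 4, $\rho_\gamma=R_l^2\varrho$, and
$\|\varrho\|_2^2\le l^{1/8}$. By (\ref{thin}), the Coulomb products of the
functions $R_l^2(\varrho_m-1)$ converge to their products under $d$. Since
$d(\varrho_m,\varrho_{m'})$ is smaller than both $d(\varrho_m,\varrho_m)$ and
$d(\varrho_{m'},\varrho_{m'})$, the minimum of
$D(\rho_\gamma-R_l^2,\rho_\gamma-R_l^2)$ over $\theta\in[0,1]$ is attained in
the interior for large $\omega$. We choose this $\theta$.

Let $U=(2\rho_P-\rho_\gamma)*|x|^{-1}$ be the Hartree potential of $\Psi_0$.
It is axially symmetric, so its compression to $M$ is diagonal in the basis
$R_lY_l^m$. By the choice of $\theta$, the entries $\pm m,\pm m'$ are equal.
We call a symmetric operator $\delta$ on $M$ {\sl tangent} if it has trace
zero and its compression to $\ker\gamma$ vanishes. We have obtained
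\begin{equation}\label{U}
\int U\rho_\delta=0\ \hbox{ for tangent }\delta,\qquad
\int U(\rho_\gamma-R_l^2)\le-\frac{c_0}2 .
\end{equation}

\hd{Step 2} {\sl The interacting density to first order.} Let $(u_i)$ be a
real orthonormal basis of the range of $P$ which diagonalizes $h$ and
$\Gamma_0=2P-\gamma$. We denote the eigenvalues by $E_i$ and $\nu_i\ge1$.

A {\sl generalized potential} will be a linear functional $b$ on the space of
functions $\sum_iu_i\zeta_i$, $\zeta_i\in Q$, such that each map
$\zeta\mapsto b(u_i\zeta)$ is continuous on $Q$. Then $bu_i$ makes sense in
$Q^*$. Bounded functions are examples.

Let $f_\alpha$ be the occupied spinors of $\Psi_0$, with energies $E_\alpha$.
Let $\pi_\alpha$ be the projector on the unoccupied spinors of energy greater
than $E_\alpha$. For a one-body operator or a generalized potential $B$, put
\begin{align*}
\mathbf x(B)&=\big((h-E_\alpha)^{-1/2}\pi_\alpha Bf_\alpha\big)_\alpha,\\
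\rho[B]&=-2\operatorname{Re}\sum_\alpha
f_\alpha^*\,(h-E_\alpha)^{-1}\pi_\alpha Bf_\alpha .
\end{align*}
The function $\rho[B]$ is the linear response of the density to $B$. For a
generalized potential $b$, we have
\begin{equation}\label{pair}
b(\rho[B])=-2\operatorname{Re}\langle\mathbf x(b),\mathbf x(B)\rangle .
\end{equation}
Since $\nu_i\ge1$, we also have, whenever $P\zeta_i=0$ for all $i$,
\begin{equation}\label{cs}
\Big|b\Big(\sum_iu_i\zeta_i\Big)\Big|\le\|\mathbf x(b)\|
\Big(\sum_i\langle\zeta_i,(h-E_i)\zeta_i\rangle\Big)^{1/2}.
\end{equation}
This inequality holds in any real orthonormal eigenbasis of $hP$.

Only the single excitations in $W\Psi_0$ contribute to the density at first
order. They are those produced by the Fock operator $U+X_\psi-X_P$, where
$X_\psi$ and $X_P$ have kernels $\psi(x)\psi(y)^*/|x-y|$ and $P(x,y)/|x-y|$.
So, in $L^1$,
\begin{equation}\label{true}
\rho_{\Psi_\lambda}=\rho_{\Psi_0}
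+\lambda\big(\rho[U]+\rho[X_\psi-X_P]\big)+O(\lambda^2).
\end{equation}

The exchange part is small. The operator $X_P$ commutes with rotations, so it
produces only radial excitations. As $\|X_Pu_i\|$ stays bounded,
$\mathbf x(X_P)\to0$ when $\omega\to\infty$. For the other term,
$\|\mathbf x(X_\psi)\|^2\le(2/l)\|X_\psi P\|_\HS^2$. The products $\psi^*u_i$
contain only harmonics of degree at most $2l$. In the limit $\omega\to\infty$,
the Coulomb kernel may therefore be replaced by the sum $k_l(x\cdot y)$ of the
Legendre polynomials of degree at most $2l$. By Schur's test,
$$
\limsup_{\omega\to\infty}\|X_\psi P\|_\HS^2
\le\iint_{S^2\times S^2}\varrho(x)\varrho(y)\,k_l(x\cdot y)^2
\le\|\varrho\|_2^2\sum_{K=0}^{2l}\frac1{2K+1}.
$$
For large $\omega$, this gives
\begin{equation}\label{exch}
\|\mathbf x(X_\psi-X_P)\|\le C\|\varrho\|_2\Big(\frac{\log l}l\Big)^{1/2}.
\end{equation}

\hd{Step 3} {\sl The Kohn-Sham potential to first order.} Fix $l$ and
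$\omega$. Assume that, along a sequence $\lambda\to0$, there are admissible
potentials $v_\lambda$ and ground states $\Phi_\lambda$ of $H_0(v_\lambda)$
with density $\rho_{\Psi_\lambda}$. We show that there are a generalized
potential $v$ and a tangent $\delta$ such that
\begin{equation}\label{ks}
\rho[v]-\rho_\delta=\rho[U]+\rho[X_\psi-X_P],\qquad v(\rho_\delta)=0,\qquad
v(\rho_\gamma-R_l^2)\ge0 .
\end{equation}
The first relation is a degenerate form of the optimized effective potential
equation \cite{TS}. We have no bound on $v_\lambda$, so we shall eliminate it.
We pass to subsequences freely.

\smallskip
{\sl The orbitals.} By (\ref{kin}), the expectation of $H_0(V)$ in
$\Phi_\lambda$ exceeds its minimum by $O(\lambda^2)$. So $\Phi_\lambda$ is
within $O(\lambda)$, in the form norm, of its normalized projection on the
ground space. Let $\gamma_\lambda$ be the hole matrix of this projection.
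Equality of the densities and Lemma \ref{sphere} give
$\gamma_\lambda=\gamma+O(\lambda)$. Since
$\operatorname{rank}\gamma_\lambda\le4=\operatorname{rank}\gamma$, the Schur
complement shows that $\delta=\lim(\gamma_\lambda-\gamma)/\lambda$ is tangent.
This is the only place where the purity of $\Phi_\lambda$ is used.

Write $\Gamma=\Gamma_{\Phi_\lambda}$. Then $\Gamma-\Gamma_0=O(\lambda)$ as a
map from $L^2$ to $Q$. Project the $u_i$ on the spectral subspace
$\{\Gamma>1/2\}$ and orthonormalize symmetrically. This gives a basis
$\varphi_i=u_i+\lambda w_i^\lambda$ of that subspace, with $w_i^\lambda$
bounded in $Q$ and $Pw_i^\lambda=O(\lambda)$. Let $w_i$ be the weak limit of
$w_i^\lambda$.

The trace of $\Gamma$ outside this subspace is at most
$\tr(1-P)\Gamma=O(\lambda^2)$. The matrix of $\Gamma$ in the basis
$(\varphi_i)$ is
$\hat\Gamma=\operatorname{diag}(\nu_i)+\lambda\Gamma^1+o(\lambda)$. A one-body
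operator acting inside one level preserves the ground space of $H_0(V)$. Hence
the diagonal block of $\Gamma^1$ is $-\delta$ on $M$, and zero on each lower
level.

Let $h_\lambda=-\Delta/2+v_\lambda$. We add a constant to $v_\lambda$ so that
the Fermi level is zero. By the Aufbau principle, $\Gamma$ equals 2 on
$\{h_\lambda<0\}$ and 0 on $\{h_\lambda>0\}$. So
$h_\lambda\varphi_i=\sum_k\Lambda_{ik}\varphi_k$, with a symmetric matrix
$\Lambda$ such that
\begin{equation}\label{aufbau}
\Lambda\le0,\qquad\Lambda(2-\hat\Gamma)=0 .
\end{equation}

{\sl Elimination of $v_\lambda$.} Let $A(x)$ be a real antisymmetric matrix of
class $C_c^1$, and put $\zeta=A\varphi$. Then $\sum_i\varphi_i\zeta_i=0$
pointwise. When the equations for the $\varphi_i$ are tested against the
$\zeta_i$ and added, every local potential drops out. Using $(h-E_i)u_i=0$, we
get
\begin{equation}\label{wron}
\sum_i\langle w_i^\lambda,(h-E_i)\zeta_i\rangle
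=\sum_{i,k}L^\lambda_{ik}\langle\varphi_k,\zeta_i\rangle,\qquad
L^\lambda=\frac{\Lambda-\operatorname{diag}(E_i-e_l)}\lambda .
\end{equation}

We claim that $L^\lambda$ is bounded. Suppose that a symmetric matrix $L$
satisfies $\sum L_{ik}\langle u_k,(Au)_i\rangle=0$ for all $A$. Then the
vector $u(x)=(u_i(x))$ is an eigenvector of $L$ for every $x$. It is
continuous and never zero, since $R_0>0$, so it stays in one eigenspace. Its
values span the whole space, so $L$ is scalar. Using finitely many $A$ in
(\ref{wron}), we deduce that $L^\lambda$ is bounded up to a scalar. This
scalar is bounded too, because the block on $M$ of (\ref{aufbau}) reads
$(L^\lambda(2-\hat\Gamma))_{MM}=0$.

Let $L$ be the limit of $L^\lambda$. From (\ref{aufbau}) and the resulting
relation $[\Lambda,\hat\Gamma]=0$, we obtain
\begin{equation}\label{L}
L_{MM}\le0,\qquad L_{MM}\gamma=0,\qquad
(E_i-E_k)\Gamma^1_{ik}=(\nu_i-\nu_k)L_{ik}.
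\end{equation}

{\sl The limit.} Define
$$
v\Big(\sum_iu_i\zeta_i\Big)=\sum_{i,k}L_{ik}\langle u_k,\zeta_i\rangle
-\sum_i\langle w_i,(h-E_i)\zeta_i\rangle .
$$
We must check that the right side vanishes when $\sum_iu_i\zeta_i=0$. For
$\zeta=Au$, this is the limit of (\ref{wron}). Any $C_c^1$ field pointwise
orthogonal to $u$ has this form, with $A=(\zeta u^T-u\zeta^T)/|u|^2$. The
general case follows by truncation, mollification and pointwise projection on
$u^\perp$, since $u$ is $C^1$ and does not vanish.

Thus $v$ is a generalized potential. It satisfies $v(u_iu_k)=L_{ik}$ and
$w_i=-(h-E_i)^{-1}(1-P)vu_i$. With the last relation of (\ref{L}), this says
that the $w_i$ and the off-diagonal blocks of $\Gamma^1$ form the linear
response to $v$. So $(\rho_{\Phi_\lambda}-\rho_{\Psi_0})/\lambda$ converges
weakly to $\rho[v]-\rho_\delta$, and (\ref{true}) gives the first relation of
(\ref{ks}). Finally, (\ref{L}) gives $v(\rho_\delta)=\tr L_{MM}\delta=0$ and
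$v(\rho_\gamma-R_l^2)=-\tr L_{MM}/(2l+1)\ge0$.

\hd{Step 4} {\sl For large $\omega$, every generalized potential $b$ and every
$g=\sum_Kg_K$, with $g_K\in\Y_K$ and $K=2,4,\dots,2l$, satisfy}
\begin{equation}\label{coer}
|b(R_l^2g)|\le Cl^{1/4}\|g\|_2\,\|\mathbf x(b)\| .
\end{equation}

Let $I_K$ be the set of $j$ with $l/2\le j\le l-1$ and $j+K>l$. It has at
least $K/5$ elements for large $l$. By (\ref{adams}),
$$
s_K:=\sum_{j\in I_K}(2j+1)(2j+2K+1)\,t(j,K,j+K)\ge\frac{lK}5A_K\ge
\frac{l\sqrt K}{10}.
$$
To the orbital $R_jY_{jm}$ we associate
$$
\zeta_{jm}=\sum_{K:\,j\in I_K}s_K^{-1}R_j\,\Pi_{j+K}(g_KY_{jm}).
$$
Then $P\zeta_{jm}=0$. By (\ref{gaunt}),
$\sum_{j,m}R_jY_{jm}\zeta_{jm}=\sum_K\sigma_Kg_K$, where each $\sigma_K$ is a
convex combination of the $R_j^2$. For fixed $j$, different values of $K$ give
different angular momenta. On $R_j\Y_{j+K}$, the form $h-e_j$ equals
$\frac12K(2j+K+1)\int y_j^2/r^2\le CKl$. So (\ref{cs}) and (\ref{gaunt}) give
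\begin{equation}\label{conv}
\Big|b\Big(\sum_K\sigma_Kg_K\Big)\Big|
\le\|\mathbf x(b)\|\Big(\sum_K\frac{CKl}{s_K}\|g_K\|_2^2\Big)^{1/2}
\le Cl^{1/4}\|g\|_2\,\|\mathbf x(b)\| .
\end{equation}

It remains to replace $\sigma_K$ by $R_l^2$. Let
$\beta_K=\max_{j,k\le l}|b(R_jR_kg_K)|$. For $j,k,k'\le l$, write
$$
R_j(R_k-R_{k'})g_K=\sum_mR_jY_{jm}\,\eta_m,\qquad
\eta_m=\frac{(R_k-R_{k'})g_KY_{jm}}{2j+1}.
$$
Let $\omega\to\infty$ with $l$ fixed. By (\ref{thin}) and the radial
equations, $\langle\eta_m,(h-e_0)\eta_m\rangle=o(1)\|g_K\|_2^2$. So (\ref{cs})
controls the contribution of $(1-P)\eta_m$. By (\ref{gaunt}), the function
$\sum_mR_jY_{jm}P\eta_m$ is a combination of the $R_jR_{j'}g_K$, $j'\le l$,
with coefficients $o(1)$. Hence the numbers $b(R_jR_kg_K)$ differ from each
other by at most
$$
o(1)\big(\beta_K+\|g_K\|_2\|\mathbf x(b)\|\big),
$$
uniformly in $b$. Applying (\ref{conv}) to $g_K$ alone, we first get
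$\beta_K\le Cl^{1/4}\|g_K\|_2\|\mathbf x(b)\|$. The replacement then costs
$o(1)\|g\|_2\|\mathbf x(b)\|$, which proves (\ref{coer}).

\hd{Step 5} {\sl Conclusion.} Under the assumption of Step 3, put $b=v-U$. By
(\ref{U}) and (\ref{ks}),
$$
\rho[b]=\rho[X_\psi-X_P]+\rho_\delta,\qquad b(\rho_\delta)=0,\qquad
b\big(R_l^2(\varrho-1)\big)\ge\frac{c_0}2 .
$$
Apply $b$ to the first relation. By (\ref{pair}), we find
$\|\mathbf x(b)\|\le\|\mathbf x(X_\psi-X_P)\|$. Now use (\ref{coer}) with
$g=\varrho-1$, and then (\ref{exch}):
$$
\frac{c_0}2\le Cl^{1/4}\|\varrho\|_2^2\Big(\frac{\log l}l\Big)^{1/2}
\le Cl^{-1/8}(\log l)^{1/2}.
$$
This is false for large $l$. So the sequence assumed in Step 3 does not exist,
and $\Psi_\lambda$ has the required property for all small $\lambda>0$. $\Box$

\begin{thebibliography}{99}

\bibitem{CCR} J.T. Chayes, L. Chayes, M.B. Ruskai. Density functional approach
to quantum lattice systems. J. Stat. Phys. 38 (1985), 497.

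\bibitem{Co} T. Carvalho Corso. A rigorous formulation of density functional
theory for spinless fermions in one dimension. Preprint (2025).

\bibitem{FG} G. Friesecke, B.D. Goddard. Explicit large nuclear charge limit
of electronic ground states for Li, Be, B, C, N, O, F, Ne and basic aspects of
the periodic table. SIAM J. Math. Anal. 41 (2009), 631.

\bibitem{GM} H. Grosse, A. Martin. {\it Particle Physics and the Schr\"odinger
Equation}. Cambridge University Press, 1997.

\bibitem{HL} O.J. Heilmann, E.H. Lieb. Electron density near the nucleus of a
large atom. Phys. Rev. A 52 (1995), 3628.

\bibitem{Ka} T. Kato. {\it Perturbation Theory for Linear Operators}.
Springer, 1966.

\bibitem{KS} W. Kohn, L.J. Sham. Self-consistent equations including exchange
and correlation effects. Phys. Rev. 140 (1965), A1133.

\bibitem{La} D. Layzer. On a screening theory of atomic spectra. Ann. Phys. 8
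(1959), 271.

\bibitem{Le} M. Levy. Electron densities in search of Hamiltonians. Phys. Rev.
A 26 (1982), 1200.

\bibitem{LLS} M. Lewin, E.H. Lieb, R. Seiringer. Universal functionals in
density functional theory. In {\it Density Functional Theory} (E. Canc\`es,
G. Friesecke, eds.), Springer, 2023.

\bibitem{Li} E.H. Lieb. Density functionals for Coulomb systems. Int. J.
Quantum Chem. 24 (1983), 243.

\bibitem{Mo} R.C. Morrison. Electron correlation and noninteracting
$v$-representability in density functional theory: the Be isoelectronic
series. J. Chem. Phys. 117 (2002), 10506.

\bibitem{SGB} P.R.T. Schipper, O.V. Gritsenko, E.J. Baerends.
One-determinantal pure state versus ensemble Kohn-Sham solutions in the case
of strong electron correlation: CH$_2$ and C$_2$. Theor. Chem. Acc. 99 (1998),
329.

\bibitem{SZ} C.D. Sogge, S. Zelditch. Concerning the $L^4$ norms of typical
eigenfunctions on compact surfaces. In {\it Recent Developments in Geometry
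and Analysis}, International Press, 2012.

\bibitem{Su} S.M. Sutter, M. Penz, M. Ruggenthaler, R. van Leeuwen, K.J.H.
Giesbertz. Solution of the $v$-representability problem on a one-dimensional
torus. J. Phys. A 57 (2024), 475202.

\bibitem{TS} J.D. Talman, W.F. Shadwick. Optimized effective atomic central
potential. Phys. Rev. A 14 (1976), 36.

\bibitem{TEG} E. Trushin, J. Erhard, A. G\"orling. Violations of the
$v$-representability condition underlying Kohn-Sham density-functional theory.
Phys. Rev. A 110 (2024), L020802.

\bibitem{UK} C.A. Ullrich, W. Kohn. Degeneracy in density functional theory:
topology in the $v$ and $n$ spaces. Phys. Rev. Lett. 89 (2002), 156401.

\end{thebibliography}
\end{document}
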